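\documentclass[final,onefignum,onetabnum]{siamart220329}
\usepackage{amssymb}
\newsiamremark{remark}{Remark}
\newsiamthm{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\ga}{g_\alpha}
\newcommand{\gb}{g_{1-\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ul}{\underline}
\allowdisplaybreaks

\title{Analysis of Fisher--KPP fronts in a subdiffusive autocatalytic reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\headers{Fronts in a subdiffusive autocatalytic reaction}{}

\begin{document}
\maketitle

\begin{abstract}
We study the reaction--subdiffusion equation for the autocatalytic conversion $A+B\to2A$ of particles with power-law waiting times of exponent $\alpha\in(0,1)$. Formal arguments in the physics literature predict that propagation fails in this model, the front velocity decaying to zero like $t^{(\alpha-1)/2}$. We disprove this prediction. The equation has a unique global solution and, in every space dimension and for every $\alpha$, compactly supported data invade a ball of nondimensional radius $t+(\kappa_\alpha+o(1))t^{(1+\alpha)/2}$, with an explicit constant $\kappa_\alpha>0$. The predicted power law therefore describes the correction to a positive velocity. We also show that the conversion at distant points follows the logistic law.
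\end{abstract}

\begin{keywords}
Reaction--subdiffusion equation; Fisher--KPP front; propagation failure; ageing; Riemann--Liouville fractional derivative; time-fractional PDE
\end{keywords}

\begin{MSCcodes}
35R11, 35K57, 35B40, 45D05, 82C41
\end{MSCcodes}

\section{Introduction}

The subject of this paper is the speed at which an autocatalytic reaction $A+B\to2A$ invades a medium that traps particles for long times. Suppose that the trapping times have a power-law tail of exponent $\alpha\in(0,1)$ and that the reaction does not affect the motion. In nondimensional variables, the fractions $u$ and $v=1-u$ of the species $A$ and $B$ then satisfy
\begin{equation}\label{Eq:Main}
\pt v=\Delta\Big(e^{-R}\,\pt^{1-\alpha}\big(e^{R}v\big)\Big)-uv,
\qquad R(x,t):=\int_0^tu(x,s)\dd s,
\end{equation}
in $\R^d\times(0,\infty)$, where $\pt^{1-\alpha}$ is the Riemann--Liouville derivative. It has been predicted that the velocity of a front governed by \eqref{Eq:Main} tends to zero. We prove that it does not: a compactly supported amount of $A$ invades a ball of radius
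\begin{equation}\label{Eq:Radius}
t+\kappa_\alpha t^{(1+\alpha)/2}+o\big(t^{(1+\alpha)/2}\big)\qquad\text{as }t\to\infty,
\end{equation}
where
\begin{equation}\label{Eq:Kappa}
\kappa_\alpha:=\frac1{\sqrt{\Gamma(1+\alpha)}}\,
\min_{s\ge0}\bigg\{\int_0^1\sqrt{s^2+\sigma^{\alpha-1}}\dd\sigma-(1-\alpha)s\bigg\}>0.
\end{equation}

For $\alpha=1$, \eqref{Eq:Main} is the Fisher--KPP equation \cite{Fisher,KPP}, whose fronts have speed $2$; see \cite{AW,Bramson}. Memory terms that contain the reaction rate were derived in \cite{SSS,YH}. Equation \eqref{Eq:Main} is the fractional form of the model of Froemberg, Schmidt-Martens, Sokolov, and Sagu\'es \cite{FSSS08}. Assuming a front of constant shape, these authors found the minimal velocity to be zero and interpreted this as \emph{propagation failure}. Their conclusion was supported by particle simulations \cite{SFSS09} and by a formal hyperbolic scaling \cite{IS}. It was refined in \cite{FSSS11} to the prediction that the continuum equation has a front with velocity of order $t^{(\alpha-1)/2}$. Positive velocities were computed formally in \cite{Fedotov} for different models, in which the product does not inherit the waiting time of the reactant.

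The mathematical literature has so far dealt with neighbouring problems. Subdiffusion equations are derived from age-structured models in \cite{PT,BGLQ}. A Hamilton--Jacobi limit without reaction is established in \cite{CGM}, as a step towards reaction--subdiffusion fronts. Asymptotic travelling waves for the Fisher--KPP equation with a Caputo derivative are constructed in \cite{Ishii}. In that equation the memory slows down reaction and transport alike, and the linearization is a convolution in time. The linearization of \eqref{Eq:Main} at $u=0$ is not a convolution, because it contains the decaying jump rate $\ga(t)=t^{\alpha-1}/\Gamma(\alpha)$ of the ageing medium. We know of no earlier rigorous result on the spreading of solutions to \eqref{Eq:Main}.

Our starting point is an idea of Fritz, S\"uli, and Wohlmuth \cite{FSW}. In a time-fractional model of dilute polymers, they take the fractional derivative of the density as a new unknown and subtract from it the product of $\ga$ and the initial state, in order to derive energy estimates. We make the corresponding substitution in \eqref{Eq:Main} and subtract the term generated by the unreacted state $v=1$. The difference is, up to sign, the jump rate of $A$, and it leads to an order-preserving integral equation. We then bound the solution from above by a single exponential and from below by a signed combination of exponentials. Differences of exponentials are a classical source of subsolutions; see, e.g., \cite{Diekmann}. The fact that a monotone time dependence of the coefficients can make the linearized problem decide the front position is familiar from branching random walks and from Fisher--KPP equations with time-dependent diffusivity \cite{FZ,NRR}.

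In \Cref{Sec:Derivation} we recall how the model arises and fix its units. \Cref{Sec:Prelim} collects facts on fractional kernels and on the time-fractional heat equation. In \Cref{Sec:Form} we carry out the substitution and identify the linearized operator. The main theorem is stated and proved in \Cref{Sec:Analysis}.

\section{Derivation of the reaction--subdiffusion model}\label{Sec:Derivation}

This section is formal and is not used in the proofs. We write
\[
g_\vartheta(t):=\frac{t^{\vartheta-1}}{\Gamma(\vartheta)}\quad(\vartheta>0),\qquad
\pt^{1-\alpha}f:=\pt(\ga*f),
\]
where $*$ always denotes convolution in time over $(0,t)$.

\subsection{Derivation}
We follow \cite{FSSS08}. Each particle performs a random walk with isotropic jumps of mean square length $l^2$. A waiting time exceeds $t$ with probability $\Psi(t)\simeq\tau_0^\alpha\gb(t)$, and all clocks start at $t=0$. A particle of type $B$ is converted at the rate $ku$ and keeps its clock. The total density therefore evolves as if there were no reaction, and $u+v=1$ for all times if this holds initially.

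Let $J(x,s)$ be the rate at which $B$-particles arrive at $x$. Such a particle contributes to $v(x,t)$ if it has neither left nor reacted during $(s,t)$. In the continuum limit, this observation and the balance of mass give
\[
v(t)=\int_0^t\Psi(t-s)\,e^{-k(R(t)-R(s))}J(s)\dd s,\qquad
\pt v=\frac{l^2}{2d}\Delta J-kuv .
\]
Solving the first relation for $J$ and setting $K:=l^2/(2d\tau_0^\alpha)$, we obtain
\[
\pt v=K\Delta\Big(e^{-kR}\,\pt^{1-\alpha}\big(e^{kR}v\big)\Big)-kuv .
\]

\subsection{Nondimensionalization}
Measuring time in units of $1/k$ and length in units of $\sqrt{Kk^{-\alpha}}$ gives \eqref{Eq:Main}. In the original variables the radius \eqref{Eq:Radius} is
\[
\sqrt{Kk^{2-\alpha}}\;t+(\kappa_\alpha+o(1))\sqrt{Kk}\;t^{(1+\alpha)/2}.
\]

\section{Mathematical preliminaries}\label{Sec:Prelim}

We denote by $C_b$ the bounded continuous functions. For $T>0$, the space $\cX_T$ consists of the continuous functions $\phi$ on $\R^d\times(0,T]$ for which $\phi/\ga$ is bounded. The spatial variable is often suppressed.

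\subsection{Riemann--Liouville kernels}
Recall that $g_\vartheta*g_{\vartheta'}=g_{\vartheta+\vartheta'}$; in particular, $\ga*\gb=1$. The kernel $\nu:=-\gb'$ is positive and satisfies $t\nu(t)=\alpha\gb(t)$. For $0<r<t$ we define
\begin{align*}
b(r/t)&:=\int_0^r\gb(t-s)\ga(s)\dd s,\\
q(t,r)&:=\int_0^r\nu(t-s)\ga(s)\dd s=-\pt\big[b(r/t)\big].
\end{align*}
By scaling, the first integral depends only on $r/t$. The function $b$ is the distribution function of the generalized arcsine law. It increases continuously from $b(0)=0$ to $b(1)=1$, and
\begin{equation}\label{Eq:b}
1-b(r/t)=\int_r^t\gb(t-s)\ga(s)\dd s\le\ga(r)\,g_{2-\alpha}(t-r).
\end{equation}

\begin{lemma}\label{Lem:q}
Fix $r>0$. For almost every $t>r$ we have
\[
\int_r^tq(s,r)\dd s=1-b(r/t),\qquad\int_r^t\ga(t-s)q(s,r)\dd s=\ga(t).
\]
\end{lemma}

\begin{proof}
The first identity follows from the definition of $q$. Extend $q(\cdot,r)$ by zero to $(0,r]$ and put $f:=\ga\mathbf 1_{(r,\infty)}$. By \eqref{Eq:b}, the first identity reads $1*q(\cdot,r)=\gb*f$. Convolving with $\ga$ and differentiating gives the second.
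\end{proof}

\subsection{The time-fractional heat equation}
Let $E_\alpha(z):=\sum_{j\ge0}z^j/\Gamma(1+j\alpha)$ be the Mittag-Leffler function. We use two classical facts; see \cite{GLM} and \cite[Appendix F]{Mainardi}. First, the M-Wright function $M_\alpha$ is a continuous probability density on $(0,\infty)$ with $\int_0^\infty e^{z\sigma}M_\alpha(\sigma)\dd\sigma=E_\alpha(z)$ for all $z\in\R$. Second,
\begin{equation}\label{Eq:Wright}
M_\alpha(\sigma/\alpha)\sim\frac{\sigma^{(\alpha-1/2)/(1-\alpha)}}{\sqrt{2\pi(1-\alpha)}}
\exp\Big(-\frac{1-\alpha}{\alpha}\,\sigma^{1/(1-\alpha)}\Big)\qquad\text{as }\sigma\to\infty.
\end{equation}
Moreover, inversion of the Laplace transform $p^{\alpha-1}/(p^\alpha-1)$, which has a pole at $p=1$ and a cut along the negative axis, yields
\[
E_\alpha(t^\alpha)=\frac{e^t}{\alpha}-\frac{\sin\pi\alpha}{\pi}
\int_0^\infty\frac{s^{\alpha-1}e^{-st}}{s^{2\alpha}-2s^\alpha\cos\pi\alpha+1}\dd s.
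\]
The subtracted term is positive and decreasing, and it equals $1/\alpha-1$ at $t=0$. For $\lambda>0$, the function $G_\lambda(t):=E_\alpha(\lambda^2t^\alpha)$ therefore satisfies
\begin{equation}\label{Eq:G}
\frac{e^{\gamma t}-1}{\alpha}\le G_\lambda(t)\le\frac{e^{\gamma t}}{\alpha},\qquad\gamma:=\lambda^{2/\alpha}.
\end{equation}
Its series also shows that $G_\lambda=1+\lambda^2\ga*G_\lambda$.

The usual solution operators, cf.\ \cite{EK}, are the positive convolution operators
\[
Z(t):=\int_0^\infty M_\alpha(\sigma)e^{\sigma t^\alpha\Delta}\dd\sigma,\qquad
Y(t):=\alpha t^{\alpha-1}\int_0^\infty\sigma M_\alpha(\sigma)e^{\sigma t^\alpha\Delta}\dd\sigma .
\]
Their Fourier symbols are $\sum_{j\ge0}(-|\xi|^2)^jg_{1+j\alpha}(t)$ and $\sum_{j\ge0}(-|\xi|^2)^jg_{(j+1)\alpha}(t)$, respectively. Hence
\begin{equation}\label{Eq:YZ}
Z(t)1=1,\qquad Y(t)1=\ga(t),\qquad\gb*Y=Z=I+\Delta(1*Y).
\end{equation}
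We also note that $Z(t)e^{-\xi\cdot x}=G_{|\xi|}(t)e^{-\xi\cdot x}$ for $\xi\in\R^d$.

\begin{lemma}\label{Lem:Heat}
Let $f_0\in C_b(\R^d)$ and $f\in C_b(\R^d\times(0,T])$. Then $\phi=Yf_0+Y*f$ is the only element of $\cX_T$ such that
\[
\gb*\phi=f_0+\Delta(1*\phi)+1*f\quad\text{in }\mathcal D'(\R^d)\text{ for all }t\in(0,T].
\]
\end{lemma}

\begin{proof}
The stated function is a solution by \eqref{Eq:YZ}. Let $\phi$ be the difference of two solutions. Let $\psi$ be the spatial convolution of $1*\phi$ with a Schwartz function whose Fourier transform has compact support. Convolving the equation with $\ga$ gives $\psi=\ga*\Delta\psi$, and Bernstein's inequality gives $\|\Delta\psi(t)\|_\infty\le C\|\psi(t)\|_\infty$. By iteration, $\|\psi(t)\|_\infty\le C^{j+1}g_{1+j\alpha}(t)$ for every $j$, so $\psi=0$. Such Schwartz functions form an approximate identity, and thus $\phi=0$.
\end{proof}

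\section{Model revisited}\label{Sec:Form}

In the spirit of \cite{FSW}, we introduce the unknown $\phi:=e^{-R}\pt^{1-\alpha}(e^Rv)$, which amounts to requiring that $e^Rv=\gb*(e^R\phi)$. We first freeze the conversion rate. Given $a\in C_b(\R^d\times[0,T])$ and $v_0\in C_b(\R^d)$, we put $A(s,t):=\int_s^ta(r)\dd r$ and seek $(v,\phi)$, with $\phi\in\cX_T$, such that
\begin{equation}\label{Eq:Frozen}
\begin{aligned}
v(t)&=\int_0^t\gb(t-s)e^{-A(s,t)}\phi(s)\dd s,\\
v(t)&=v_0+\Delta(1*\phi)(t)-\big(1*(av)\big)(t)\quad\text{in }\mathcal D'(\R^d),
\end{aligned}
\end{equation}
for all $t\in(0,T]$. Equation \eqref{Eq:Main} corresponds to $a=1-v$. The exponential weight is separated from the fractional derivative by means of
\begin{equation}\label{Eq:SQ}
\begin{aligned}
S(t)&:=\int_0^t\gb(t-s)\big(1-e^{-A(s,t)}\big)\phi(s)\dd s,\\
Q(t)&:=\int_0^t\nu(t-s)\big(1-e^{-A(s,t)}\big)\phi(s)\dd s.
\end{aligned}
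\end{equation}
Since $|1-e^{-A(s,t)}|\le C(t-s)$ and $t\nu(t)=\alpha\gb(t)$, both functions are bounded and continuous.

\begin{lemma}\label{Lem:Frozen}
Problem \eqref{Eq:Frozen} has a unique solution, and $v\in C_b(\R^d\times[0,T])$. Moreover, the following statements hold.
\begin{enumerate}
\item[\rm(i)] With $u_0:=1-v_0$ and $w:=\ga-\phi$, we have
\begin{equation}\label{Eq:Mild}
w=Yu_0+Y*Q,\qquad1-v=\gb*w+S=Zu_0+Z*Q+S.
\end{equation}
\item[\rm(ii)] Replacing $a$ by $a+\omega(t)$, with $\omega\in C([0,T])$, multiplies $v$ and $\phi$ by the factor $\exp(-\int_0^t\omega\dd s)$.
\item[\rm(iii)] For $v_0\ge0$, both $v$ and $\phi$ are nonnegative, nondecreasing in $v_0$, and nonincreasing in $a$.
\item[\rm(iv)] If $a\ge0$ and $0\le v_0\le1$, then $0\le\phi\le\ga$ and $0\le v\le1$. If $a\le\theta$ for a constant $\theta$ and $v_0=1$, then $\phi\ge e^{-\theta t}\ga$.
\end{enumerate}
\end{lemma}

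\begin{proof}
The first line of \eqref{Eq:Frozen} states that $v=\gb*\phi-S$. For fixed $s$, the function $t\mapsto\gb(t-s)(1-e^{-A(s,t)})$ is absolutely continuous and vanishes at $t=s$. Differentiating it and applying Fubini's theorem, we find that $S=1*(av-Q)$. The second line of \eqref{Eq:Frozen} is therefore equivalent to
\[
\gb*\phi=v_0+\Delta(1*\phi)-1*Q,
\]
and, by \Cref{Lem:Heat}, to $\phi=Yv_0-Y*Q$. The linear map $\phi\mapsto-Y*Q$ satisfies
\[
\|(Y*Q)(t)\|_\infty\le C\big(\ga*\gb*\|\phi\|_\infty\big)(t)=C\int_0^t\|\phi(s)\|_\infty\dd s.
\]
Its $j$-th power thus maps $\{|\phi|\le\ga\}$ into $\{|\phi|\le C^jg_{\alpha+j}\}$. Hence there is a unique solution, given by a Neumann series in $\cX_T$. Now \eqref{Eq:YZ} gives (i), which implies the continuity of $v$ up to $t=0$.

Statement (ii) follows from \eqref{Eq:Frozen} by the product rule. Thanks to (ii), it suffices to prove (iii) for nonpositive rates. For such rates $e^{-A}-1$ is nonnegative and nonincreasing in $a$. Every term of the Neumann series then has the asserted properties, and so does $v$ by the first line of \eqref{Eq:Frozen}. Finally, for $a=\theta$ and $v_0=1$ the solution is $(e^{-\theta t},e^{-\theta t}\ga)$. Comparison with it, also for $\theta=0$, proves (iv).
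\end{proof}

\subsection{The linearized operator}
If $(1-e^{-A(s,t)})\phi(s)$ is replaced by $A(s,t)\ga(s)$ in \eqref{Eq:SQ}, then, by Fubini's theorem, $S+Z*Q$ becomes
\begin{equation}\label{Eq:L}
(\cL a)(t):=\int_0^t\bigg[b(r/t)\,a(r)+\int_r^tq(s,r)\,Z(t-s)a(r)\dd s\bigg]\dd r .
\end{equation}
The operator $\cL$ is positive. It is defined pointwise on Borel functions that are $O(e^{C|x|})$ uniformly on bounded time intervals.

\begin{lemma}\label{Lem:L}
Let $m$ be a locally bounded Borel function of $t$, and let $\xi\in\R^d$ and $\lambda:=|\xi|$. Then $\cL(e^{-\xi\cdot x}m)=e^{-\xi\cdot x}\cL_\lambda m$, where
\[
\cL_\lambda m:=y+\lambda^2G_\lambda*(\ga y),\qquad y:=1*m.
\]
In particular, $\cL^j1=t^j/j!$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By \Cref{Lem:q} and $G_\lambda-1=\lambda^2\ga*G_\lambda$, the factor multiplying $e^{-\xi\cdot x}m(r)$ in \eqref{Eq:L} is
\[
1+\int_r^tq(s,r)\big(G_\lambda(t-s)-1\big)\dd s=1+\lambda^2\int_r^tG_\lambda(t-s)\ga(s)\dd s.
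\]
Integration against $m(r)$ gives the formula. The last assertion is the case $\xi=0$.
\end{proof}

\section{Position of the front}\label{Sec:Analysis}

We now specify the notion of solution and the hypotheses, and then state the main result.

\begin{definition}\label{Def:Sol}
A continuous function $u:\R^d\times[0,\infty)\to[0,1]$ is a solution to \eqref{Eq:Main} with initial datum $u_0$ if, for every $T>0$, there is $\phi\in\cX_T$ such that $(1-u,\phi)$ solves \eqref{Eq:Frozen} with $a=u$ and $v_0=1-u_0$.
\end{definition}

\begin{assumption}\label{Ass}
We have $d\ge1$ and $\alpha\in(0,1)$, and $u_0:\R^d\to[0,1]$ is continuous and not identically zero.
\end{assumption}

\begin{theorem}\label{Thm:Main}
Under Assumption \ref{Ass}, equation \eqref{Eq:Main} has a unique solution $u$ in the sense of \Cref{Def:Sol}. With $\kappa_\alpha$ given by \eqref{Eq:Kappa}, it has the following properties.
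\begin{enumerate}
\item[\rm(a)] For every $\delta>0$,
\[
\lim_{t\to\infty}\ \inf\big\{u(x,t):|x|\le t+(\kappa_\alpha-\delta)t^{(1+\alpha)/2}\big\}=1.
\]
\item[\rm(b)] Suppose that $u_0(x)=0$ for $x\cdot n\ge L$, where $|n|=1$ and $L\ge0$. Then there is $C=C(\alpha,L)$ such that
\[
u(x,t)\le e^{-t^\alpha}\quad\text{whenever }t\ge C\text{ and }x\cdot n\ge t+\kappa_\alpha t^{(1+\alpha)/2}+Ct^\alpha .
\]
If $u_0$ has compact support, the same holds with $|x|$ in place of $x\cdot n$.
\item[\rm(c)] Suppose that $u_0$ has compact support, and define $t_*(x)$ by $R(x,t_*(x))=\log2$. Then, as $|x|\to\infty$, we have $t_*(x)=|x|-(\kappa_\alpha+o(1))|x|^{(1+\alpha)/2}$ and
\[
\sup_{t\ge0}\bigg|u(x,t)-\frac1{1+e^{t_*(x)-t}}\bigg|\longrightarrow0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) excludes propagation failure for every nontrivial datum, and (a) and (b) also locate the one-dimensional fronts considered in \cite{FSSS08,FSSS11}. Minimizing under the integral in \eqref{Eq:Kappa} gives a lower bound on $\kappa_\alpha$, and Jensen's inequality gives an upper bound:
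\[
\frac2{1+\alpha}\sqrt{\frac{2-\alpha}{\Gamma(\alpha)}}\le\kappa_\alpha\le\sqrt{\frac{2-\alpha}{\Gamma(1+\alpha)}}.
\]
Thus $\kappa_\alpha\to1$ as $\alpha\to1$. In this limit the two terms of \eqref{Eq:Radius} add up to the classical value $2t$.
\end{remark}

The proof is divided into a sequence of lemmas, and Assumption \ref{Ass} is in force in all of them. After constructing the solution, we estimate the exponential modes of $\cL$, which leads to the upper bound. We then show that $A$ reaches a point $x$ at about time $|x|$ through a single rare excursion, followed by growth among the trapped particles. Repeated excursions produce the second term of \eqref{Eq:Radius}, and we capture them with a subsolution.

Throughout, $T$ is a large parameter, and
\[
\eps:=T^{(\alpha-1)/2},\qquad N:=\eps T=T^{(1+\alpha)/2},\qquad\theta:=T^{-2},\qquad\beta:=e^{-3/T}.
\]
Note that $\eps N=T^\alpha=o(N)$. Generic constants, including those in $O(\cdot)$, may depend on parameters that have been fixed, but never on $T$, $x$, or $t$.

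\subsection{Existence and comparison}

\begin{lemma}\label{Lem:Exist}
There is a unique solution $u$. It satisfies
\begin{align}
Z(t)u_0\le u&\le Z(t)u_0+\cL u&&\text{for }t>0,\label{Eq:Upper}\\
u&\ge\beta\,\cL\min\{u,\theta\}&&\text{for }0<t\le3T,\label{Eq:Lower}
\end{align}
and, at every $x$ and for $0<r<t$,
\begin{equation}\label{Eq:Local}
b(r/t)\big(1-e^{-(R(t)-R(r))}\big)\le u(t)\le1-e^{-R(t)}\big(b(r/t)-u(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
On any finite time interval, equip the continuous functions with values in $[0,1]$ with the complete metric $\sup e^{-2t}|a-\tilde a|$. Let $v_a$ solve \eqref{Eq:Frozen} with $v_0=1-u_0$. By \Cref{Lem:Frozen}, the map $a\mapsto1-v_a$ preserves this space. If $a$ and $\tilde a$ are at distance $\rho$, then $a\le\tilde a+\rho e^{2t}$, and parts (ii)--(iv) of that lemma give
\[
v_a\ge\exp(-\rho e^{2t}/2)\,v_{\tilde a}\ge v_{\tilde a}-\rho e^{2t}/2.
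\]
By symmetry the map is a contraction, which proves existence and uniqueness.

For $a=u$ we have $0\le(1-e^{-A(s,t)})\phi(s)\le A(s,t)\ga(s)$, so \eqref{Eq:Upper} follows from \eqref{Eq:Mild}. Next, by monotonicity, $u\ge1-\tilde v$, where $(\tilde v,\tilde\phi)$ solves \eqref{Eq:Frozen} with $a=\min\{u,\theta\}$ and $v_0=1$. For this problem, and for $s<t\le3T$,
\[
\big(1-e^{-A(s,t)}\big)\tilde\phi(s)\ge A(s,t)e^{-\theta(t-s)}e^{-\theta s}\ga(s)\ge\beta A(s,t)\ga(s).
\]
Thus \eqref{Eq:Mild} gives \eqref{Eq:Lower}.

Finally, the first line of \eqref{Eq:Frozen} and $\phi\le\ga$ imply that
\[
u(t)\ge\int_0^t\gb(t-s)\ga(s)\big(1-e^{-(R(t)-R(s))}\big)\dd s.
\]
Restricting the integral to $s\le r$ gives the lower bound in \eqref{Eq:Local}. Since $\phi=\ga-w\ge0$ and $w\ge0$, we also have
\[
v(t)\ge e^{-R(t)}\int_0^r\gb(t-s)(\ga-w)(s)\dd s\ge e^{-R(t)}\big(b(r/t)-(\gb*w)(r)\big).
\]
As $\gb*w=u-S\le u$, the upper bound follows.
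\end{proof}

\begin{lemma}\label{Lem:Comp}
Let $T_1\le3T$, and let $\ul u\le\theta$ be a Borel function on $\R^d\times(0,T_1]$ with $|\ul u|\le Ce^{C|x|}$. If at every point either $\ul u\le u$ or $\ul u\le\beta\cL\ul u$, then $\ul u\le u$ everywhere.
\end{lemma}

\begin{proof}
Put $a:=\min\{u,\theta\}$ and $\psi:=(\ul u-a)_+\in[0,\theta]$. At a point where $\psi>0$ we have $a=u<\ul u$, so the second alternative holds there. By \eqref{Eq:Lower}, $\psi\le\beta\cL(\ul u-a)\le\cL\psi$ at such a point. Hence $\psi\le\cL\psi$ everywhere, and $\psi\le\theta t^j/j!$ for all $j$ by \Cref{Lem:L}.
\end{proof}

\subsection{Growth of exponential modes}
For $\lambda\in[\frac12,2]$, let $\gamma=\lambda^{2/\alpha}$ and $\mu:=\lambda^2/\alpha$. The larger root of $(p-1)(p-\gamma)=\mu\ga(t)$ is
\[
p_\lambda(t):=\frac{1+\gamma}2+\sqrt{\frac{(\gamma-1)^2}4+\mu\ga(t)}.
\]
The equations in the next lemma are linear Volterra equations with nonnegative, locally bounded kernels. Their solutions are given by Neumann series and are nonnegative.

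\begin{lemma}\label{Lem:Modes}
The following estimates hold uniformly for $\lambda\in[\frac12,2]$.
\begin{enumerate}
\item[\rm(i)] The solution of $m=G_\lambda+\cL_\lambda m$ satisfies $m(t)\le C(1+t)\exp(\int_0^tp_\lambda\dd s)$ for all $t\ge0$.
\item[\rm(ii)] Fix $\tau\in(0,1)$ and put $t_0:=\tau T$. Define $m_\lambda:=0$ on $[0,t_0-1)$, $m_\lambda:=1$ on $[t_0-1,t_0]$, and $m_\lambda=\beta\cL_\lambda m_\lambda$ on $(t_0,T]$. Then, for large $T$,
\[
\log m_\lambda(t)=\int_{t_0}^tp_\lambda\dd s+O(T^\alpha)\qquad\text{for }t\in[t_0,T].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p_\lambda$ and $c:=(p-1)/\ga=\mu/(p-\gamma)$. Since $p$ decreases, $c$ increases while $c\ga$ decreases. Therefore $0\le c'\le c/t$, and $C^{-1}\le c\le Ct$ for $t\ge1$. If $y,f\ge0$ and $f'=\gamma f+\ga y$, then $V:=y+cf$ satisfies
\begin{equation}\label{Eq:V}
V'=pV+c'f+(y'-y-\mu f),\qquad0\le c'f\le V/t,
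\end{equation}
and $V/(Ct)\le y+\mu f\le CV$ for $t\ge1$.

For (i), take $y:=1*m$ and $f(t):=\lambda^{-2}e^{\gamma t}+\int_0^te^{\gamma(t-s)}\ga(s)y(s)\dd s$. By \eqref{Eq:G}, $m=y'\le y+\mu f$. Gronwall's lemma bounds $m$ on $[0,1]$, and hence $V(1)$. For $t\ge1$, \eqref{Eq:V} gives $V'\le(p+1/t)V$. Since $m\le CV$, the claim follows.

For (ii), take $y:=1*m_\lambda$ and $f(t):=\int_0^te^{\gamma(t-s)}\ga(s)y(s)\dd s$, so that $1\le V(t_0)\le CT$. On $(t_0,T]$, \eqref{Eq:G} yields
\[
\beta\big(y+\mu f-\mu\,1*(\ga y)\big)\le y'\le y+\mu f.
\]
There we also have $y'\ge\beta y\ge y/2$ and $y\ge1$. Hence $1*y\le3y$ and $1*(\ga y)\le3\ga(t_0-1)y$. Consequently,
\[
m_\lambda=y'=\big(1+O(T^{\alpha-1})\big)(y+\mu f),
\]
and \eqref{Eq:V} gives $V'/V=p+O(T^{\alpha-1})$. We integrate and use $\log m_\lambda=\log V+O(\log T)$.
\end{proof}

The relevant decay rates are $\lambda=1+\eps\ell$, with $\ell$ in a bounded set. For these, $(\gamma-1)/2=\eps\ell/\alpha+O(\eps^2)$, while $\ga(\sigma T)=\eps^2\ga(\sigma)$. The Euclidean norm on $\R^2$ is Lipschitz continuous, and $\ga\ge1/\Gamma(\alpha)$ on $(0,1]$. For $\sigma\in(0,1]$ we thus obtain
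\[
p_\lambda(\sigma T)-\lambda=\eps\,h(\ell,\sigma)+O\big(\eps^2\sqrt{\ga(\sigma)}\big),\qquad
h(\ell,\sigma):=\frac{(1-\alpha)\ell+\sqrt{\ell^2+\alpha\ga(\sigma)}}{\alpha}.
\]
It follows that, uniformly for $0\le\tau\le\sigma\le1$,
\begin{equation}\label{Eq:Exp}
\int_{\tau T}^{\sigma T}(p_\lambda-\lambda)\dd s=NF_\tau(\ell,\sigma)+O(T^\alpha),\qquad
F_\tau(\ell,\sigma):=\int_\tau^\sigma h(\ell,s)\dd s.
\end{equation}

\begin{lemma}\label{Lem:F}
There is $B=B(\alpha)$ such that $|\partial_\ell F_\tau|\le2/\alpha$ and $0\le\partial_\ell^2F_\tau\le2B$. For $\tau\in[0,\frac12]$, the function $F_\tau(\cdot,1)$ has a unique minimizer $\ell_\tau$, and $\ell_\tau<0$. The function $z_\tau(\sigma):=\partial_\ell F_\tau(\ell_\tau,\sigma)$ is nonnegative on $[\tau,1]$ and vanishes at both endpoints. Finally,
\[
\lim_{\tau\to0}F_\tau(\ell_\tau,1)=F_0(\ell_0,1)=\kappa_\alpha .
\]
\end{lemma}

\begin{proof}
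We have $h\ge|\ell|$ and
\[
\partial_\ell h=\frac1\alpha\bigg(1-\alpha+\frac{\ell}{\sqrt{\ell^2+\alpha\ga}}\bigg),\qquad
0<\partial_\ell^2h=\frac{\ga}{(\ell^2+\alpha\ga)^{3/2}}\le\frac{\sqrt{\Gamma(\alpha)}}{\alpha^{3/2}}.
\]
This gives the bounds and the unique minimizer, which is negative because $\partial_\ell h(0,\sigma)>0$. For $\ell<0$, the function $\partial_\ell h$ decreases in $\sigma$. Hence $z_\tau$ is concave. It vanishes at $\sigma=\tau$ by definition and at $\sigma=1$ by minimality, so it is nonnegative. The bound $h\ge|\ell|$ keeps $\ell_\tau$ bounded, and $F_\tau(\cdot,1)\to F_0(\cdot,1)$ locally uniformly, so the minima converge. The substitution $\ell=-s\sqrt{\alpha/\Gamma(\alpha)}$ turns $\min F_0(\cdot,1)$ into \eqref{Eq:Kappa}.
\end{proof}

\subsection{Growth at a fixed point}
The next lemma shows that, despite ageing, a small amount of $A$ multiplies in place at a rate close to one.

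\begin{lemma}\label{Lem:Growth}
Fix $\tau\in(0,1)$ and let $T$ be large. Suppose that $t_1\in[\tau T,3T]$, $\eta\in(0,\theta]$, and $u(x,\cdot)\ge\eta$ on $[t_1-1,t_1]$. Then
\[
u(x,t)\ge\min\big\{\theta,\ \eta\,e^{t-t_1-CT^\alpha}\big\}\qquad\text{for }t\in[t_1,3T],
\]
where $C$ depends only on $\alpha$ and $\tau$.
\end{lemma}

\begin{proof}
Let $c_1:=b(\tau/4)/2$ and $p:=1-C_1T^{\alpha-1}\ge\frac12$, with $C_1$ to be chosen. Define $m:=0$ before $t_1-1$, $m:=\eta$ on $[t_1-1,t_1]$, and $m(t):=c_1\eta e^{p(t-t_1)}$ for $t>t_1$. We use \eqref{Eq:b} and $\int_0^\infty g_{2-\alpha}(s)e^{-ps}\dd s=p^{\alpha-2}\le4$. For $t\in(t_1,3T]$ they give
\[
\int_0^tb(r/t)m(r)\dd r\ge2c_1\eta+\frac{m(t)-c_1\eta}{p}-4\ga(t_1)m(t)
\ge\Big(\frac1p-4\ga(\tau T)\Big)m(t).
\]
For a suitable $C_1=C_1(\alpha,\tau)$, the right-hand side is at least $m(t)/\beta$.

Put $\ul m:=\min\{m,\theta\}$. The ratio $\ul m/m$ is nonincreasing on $[t_1-1,3T]$, so we also have $\beta\int_0^tb(r/t)\ul m(r)\dd r\ge\ul m(t)$ for $t\in(t_1,3T]$. \Cref{Lem:Comp}, applied to the function that equals $\ul m(t)$ at the point $x$ and vanishes elsewhere, gives $u(x,\cdot)\ge\ul m$.
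\end{proof}

Combining this growth with the tail of $Z(t)$ already yields spreading at speed one.

\begin{lemma}\label{Lem:Seed}
Fix $\tau\in(0,1)$ and let $T$ be large. If $\tau T\le|x|\le2T$ and $\alpha|x|/2\le t\le3T$, then
\[
u(x,t)\ge\min\big\{\theta,\ e^{t-|x|-CT^\alpha}\big\}.
\]
\end{lemma}

\begin{proof}
Let $t_1:=\alpha|x|/2$ and $s\in[t_1-1,t_1]$. By \eqref{Eq:Upper},
\[
u(x,s)\ge\int_{|x|/2}^{|x|/2+1}s^{-\alpha}M_\alpha(\rho s^{-\alpha})\,(e^{\rho\Delta}u_0)(x)\dd\rho .
\]
The datum $u_0$ is bounded below by a positive constant on some ball. On the range of integration we therefore have $(e^{\rho\Delta}u_0)(x)\ge|x|^{-C}e^{-|x|/2}$. Moreover, $\alpha\rho=t_1+O(1)$, so that $(\alpha\rho s^{-\alpha})^{1/(1-\alpha)}=t_1+O(1)$. By \eqref{Eq:Wright}, $M_\alpha(\rho s^{-\alpha})\ge|x|^{-C}e^{-(1-\alpha)|x|/2}$. Altogether, $u(x,s)\ge|x|^{-C}e^{t_1-|x|}$. It remains to apply \Cref{Lem:Growth} with $\alpha\tau/2$ in place of $\tau$.
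\end{proof}

We shall also need to pass from polynomially small values to values of order one.

\begin{lemma}\label{Lem:Sat}
Let $c_0:=b(\frac12)(1-e^{-1})$. There is $C$ such that, if $t_2\ge C$ and $u(x,\cdot)\ge t_2^{-d-2}$ on $[t_2,t_2+1]$, then $u(x,t)\ge c_0$ for all $t\ge t_2+C\log t_2$.
\end{lemma}

\begin{proof}
Let $\rho(t):=R(x,t)-R(x,t_2)$. By \eqref{Eq:Local}, $\rho'\ge b(\frac12)(1-e^{-\rho})$ on $[t_2,2t_2]$, that is, $(e^\rho-1)'\ge b(\frac12)(e^\rho-1)$. Since $\rho(t_2+1)\ge t_2^{-d-2}$, we obtain $\rho\ge1$, and hence $u\ge c_0$, on $[t_3,2t_2]$ for some $t_3\le t_2+C\log t_2\le3t_2/2$.

Now suppose that $u(x,\cdot)\ge c_0$ on $[t_3,t']$, where $t'\ge2t_2$. For $t\in[t',t'+1]$ we have $R(x,t)-R(x,t/2)\ge c_0t_2/2\ge1$. Thus \eqref{Eq:Local} with $r=t/2$ gives $u(x,t)\ge c_0$. The claim follows by induction.
\end{proof}

\subsection{Construction of a subsolution}
We now improve \Cref{Lem:Seed} by the second term of \eqref{Eq:Radius}. The positive part of our subsolution is confined to a tube that runs ahead of the front, where the equation is almost linear.

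\begin{lemma}\label{Lem:Tube}
Let $\delta\in(0,\kappa_\alpha)$ and $t_2(x):=|x|-(\kappa_\alpha-\delta)|x|^{(1+\alpha)/2}$. If $|x|$ is sufficiently large, then $u(x,\cdot)\ge|x|^{-2}$ on $[t_2(x),t_2(x)+1]$.
\end{lemma}

\begin{proof}
By \Cref{Lem:F}, we can fix $\tau\in(0,\frac12)$ such that $\kappa:=F_\tau(\ell_\tau,1)\ge\kappa_\alpha-\delta/4$. Let $\zeta>0$ satisfy $(2B+5)\zeta\le\tau/2$; it will be restricted further at the end. Call the given point $x^*$ and define $T$ by $|x^*|=(1+(B+3)\zeta)T$. Choose orthonormal coordinates in which $x^*=|x^*|e_1$. None of the estimates below depends on this choice.

\emph{Step 1: definition of the subsolution.}
Let $t_0=\tau T$ and $m_\lambda$ be as in \Cref{Lem:Modes}(ii), and put
\[
\lambda_0:=1+\eps\ell_\tau,\qquad\lambda_\pm:=\lambda_0\pm\eps\zeta,\qquad
\chi:=(\lambda_+^2-\lambda_0^2)^{1/2}\ge(\eps\zeta)^{1/2}.
\]
For $\xi\in\R^d$, set $W_\xi(x,t):=e^{-\xi\cdot(x-t_0e_1)}m_{|\xi|}(t)$. We write $W_0$ and $W_\pm$ for the functions with $\xi=\lambda_0e_1$ and $\xi=\lambda_\pm e_1$, and we define
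\begin{align*}
U:={}&W_0-e^{2\zeta^2N}W_+-e^{-(2B+4)\zeta^2N}W_-\\
&-e^{-(2+2/\alpha)\zeta N}\sum_{i=2}^d\big(W_{\lambda_0e_1+\chi e_i}+W_{\lambda_0e_1-\chi e_i}\big).
\end{align*}
Then $U=0$ for $t<t_0-1$, and $U=\beta\cL U$ for $t\in(t_0,T]$ by \Cref{Lem:L}. For $t\ge t_0-1$, the $i$-th term of the sum equals $2\cosh(\chi x_i)(m_{\lambda_+}/m_{\lambda_0})W_0$.

For $t\in[t_0-1,T]$, let $\sigma:=\max\{t/T,\tau\}$ and $z:=(x_1-t)/T$. \Cref{Lem:Modes}(ii), \eqref{Eq:Exp}, and Taylor's formula in $\ell$ give
\begin{align}
\log W_0&=-\lambda_0zT+NF_\tau(\ell_\tau,\sigma)+O(T^\alpha),\label{Eq:W0}\\
\log(W_\pm/W_0)&=\mp\zeta N\big(z-z_\tau(\sigma)\big)+\vartheta_\pm B\zeta^2N+O(T^\alpha),\label{Eq:Wpm}\\
\log(m_{\lambda_+}/m_{\lambda_0})&\le(1+2/\alpha)\zeta N+O(T^\alpha),\label{Eq:mm}
\end{align}
where $\vartheta_\pm\in[0,1]$.

\emph{Step 2: smallness.}
Where $U>0$, each subtracted term is smaller than $W_0$. Since $T^\alpha=o(N)$, \eqref{Eq:Wpm} shows for large $T$ that
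\begin{equation}\label{Eq:Tube}
\zeta\le z-z_\tau(\sigma)\le(2B+5)\zeta\qquad\text{on }\{U>0\}.
\end{equation}
As $z_\tau\ge0$, it follows from \eqref{Eq:W0} that $U\le W_0\le e^{-\zeta T/2+CN}\le\theta$ on this set. Hence $U\le\theta$ everywhere.

\emph{Step 3: the initial time interval.}
Suppose that $t\in[t_0-1,t_0]$ and $U(x,t)>0$. Here $z_\tau(\sigma)=0$, so \eqref{Eq:Tube} gives $t_0\le x_1\le t_0+(2B+5)\zeta T$. Since $m_{\lambda_+}=m_{\lambda_0}=1$, we also have $\chi|x_i|\le(2+2/\alpha)\zeta N$ for $i\ge2$, and thus $x_i^2\le(2+2/\alpha)^2\zeta NT$. Denoting by $C_\tau$ constants that are independent of $\zeta$ and $T$, we deduce that
\[
\tau T\le|x|\le x_1+\frac1{2t_0}\sum_{i=2}^dx_i^2\le x_1+C_\tau\zeta N\le2(t_0-1).
\]
In particular, $\alpha|x|/2\le t$, so \Cref{Lem:Seed} applies. For large $T$ it gives
\[
u(x,t)\ge\min\big\{\theta,\ e^{t-x_1-C_\tau\zeta N}\big\}.
\]
On the other hand, \eqref{Eq:W0} and \eqref{Eq:Tube} give $U(x,t)\le e^{t-x_1+C_\tau\zeta N}$. After enlarging $C_\tau$, we obtain $e^{-C_\tau\zeta N}U\le u$ for all $t\le t_0$. By \Cref{Lem:Comp}, this inequality holds on $\R^d\times(0,T]$.

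\emph{Step 4: the final time interval.}
Let $x=x^*$ and $t\in[T-1,T]$. Up to errors $O(1/T)$, we have $z=(B+3)\zeta$, $z_\tau(\sigma)=0$, and $F_\tau(\ell_\tau,\sigma)=\kappa$. By \eqref{Eq:Wpm}, the first two subtracted terms in $U$ are at most $e^{-\zeta^2N+O(T^\alpha)}W_0$. By \eqref{Eq:mm}, the remaining ones are at most $e^{-\zeta N+O(T^\alpha)}W_0$. Hence $U\ge W_0/2$. Using \eqref{Eq:W0}, $\lambda_0<1$, and $z>0$, we find that
\[
u(x^*,t)\ge\eta:=\exp\big(T-|x^*|+(\kappa-C_\tau\zeta)N-CT^\alpha\big)\qquad\text{for }t\in[T-1,T].
\]
For large $T$ we have $\eta\le\theta$. \Cref{Lem:Growth} with $t_1=T$ then yields $u(x^*,t)\ge\theta\ge|x^*|^{-2}$ whenever
\[
|x^*|-(\kappa-C_\tau\zeta)N+CT^\alpha\le t\le3T.
\]
Since $C_\tau$ does not depend on $\zeta$, we may fix $\zeta$ so small that
\[
(\kappa-C_\tau\zeta)\big(1+(B+3)\zeta\big)^{-(1+\alpha)/2}\ge\kappa_\alpha-\delta/2.
\]
The above range of $t$ then contains $[t_2(x^*),t_2(x^*)+1]$ once $|x^*|$ is large.
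\end{proof}

\subsection{Passage to large times}
We can now assemble the preceding estimates.

\begin{proof}[Proof of \Cref{Thm:Main}]
Existence and uniqueness were shown in \Cref{Lem:Exist}.

(a) We may assume that $\delta<\kappa_\alpha$. Put $t_2(x):=|x|-(\kappa_\alpha-\delta/2)|x|^{(1+\alpha)/2}$. By Lemmas \ref{Lem:Tube} and \ref{Lem:Sat}, there is $\rho_0$ such that
\[
u(x,s)\ge c_0\qquad\text{for }|x|\ge\rho_0\text{ and }s\ge t_2(x)+C\log t_2(x).
\]
We take $\rho_0$ so large that $t_2(x)$ increases with $|x|$ in this range. If $\rho_0\le|x|\le t+(\kappa_\alpha-\delta)t^{(1+\alpha)/2}$, then $t_2(x)\le t-\frac\delta2t^{(1+\alpha)/2}$.

For $|x|\le\rho_0$ and $s\ge1$, the definition of $Z$ gives $u(x,s)\ge Z(s)u_0(x)\ge C^{-1}s^{-\alpha d/2}$. By \Cref{Lem:Sat}, $u\ge c_0$ on this ball after some fixed time.

For large $t$ we therefore have $u(x,\cdot)\ge c_0$ on $[t-\log t,t]$, for all $x$ in the ball appearing in (a). Now \eqref{Eq:Local} gives
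\[
u(x,t)\ge b\Big(1-\frac{\log t}t\Big)\big(1-t^{-c_0}\big),
\]
and the right-hand side tends to $1$.

(b) For $\lambda\in[\frac12,2]$ we have $u_0\le e^{2L-\lambda x\cdot n}$, and so $Z(t)u_0\le e^{2L-\lambda x\cdot n}G_\lambda(t)$. We iterate the upper bound in \eqref{Eq:Upper}, noting that $\cL^ju\le t^j/j!\to0$. \Cref{Lem:L} and \Cref{Lem:Modes}(i) then give
\begin{equation}\label{Eq:Tail}
u(x,t)\le C(1+t)\exp\Big(-\lambda\,x\cdot n+\int_0^tp_\lambda\dd s\Big),
\end{equation}
with $C=C(\alpha,L)$. Take $t=T$ and $\lambda=1+\eps\ell_0$. By \eqref{Eq:Exp}, \Cref{Lem:F}, and $\eps N=T^\alpha$,
\[
u(x,T)\le\exp\big(-\lambda(x\cdot n-T-\kappa_\alpha N)+CT^\alpha\big).
\]
This proves (b). For compactly supported data, one value of $L$ serves for all directions $n$.

(c) Since $u\ge Z(t)u_0>0$ for $t>0$ and $R(x,t)\to\infty$ by (a), the time $t_*(x)$ is well defined. Fix $\delta\in(0,1)$ and put $r:=(1-\delta)|x|$. All limits below are taken as $|x|\to\infty$.

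By \eqref{Eq:Tail} with $\lambda=1$, we have $u(x,t)\le C\exp(t-|x|+Ct^{(1+\alpha)/2})$. Hence $u$ and $R$ tend to $0$ uniformly for $t\le r$. In particular, $t_*(x)\to\infty$. By (a), $u\to1$ and $R\to\infty$ uniformly for $t\ge(1+\delta)|x|$. For the intermediate times, \eqref{Eq:Local} gives
\[
\big|u(t)-1+e^{-R(t)}\big|\le1-b\Big(\frac{1-\delta}{1+\delta}\Big)+u(r)+R(r).
\]
As $\delta$ is arbitrary and $b(1)=1$, we conclude that
\[
\pt R=u=1-e^{-R}+o(1)\qquad\text{uniformly for }t\ge0.
\]
Together with $R(x,t_*(x))=\log2$, this implies that $R(x,t_*(x)+s)\to\log(1+e^s)$ locally uniformly in $s$. The functions $1-e^{-R(x,t_*(x)+s)}$ are monotone in $s$ and take values in $[0,1]$, so they converge to $1/(1+e^{-s})$ uniformly. This proves the second assertion of (c). In particular, $u(x,t_*(x))\to\frac12$, and the expansion of $t_*(x)$ follows from (a) and (b).
\end{proof}

\section*{Conclusions and outlook}
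We have shown that the reaction--subdiffusion equation for $A+B\to2A$ does not exhibit propagation failure. Its fronts move at the positive asymptotic speed $\sqrt{Kk^{2-\alpha}}$, and ageing determines a correction of order $t^{(1+\alpha)/2}$ to their position, whose coefficient we have computed. The substitution of \cite{FSW} made this possible by exposing the order structure of the equation. Our upper bound has an error $O(t^\alpha)$, but we have no matching lower bound. We have also identified the profile of the front in time only, and its convergence in space remains open. Finally, the linear term in \eqref{Eq:Radius} is produced by exponentially rare excursions. Our theorem therefore makes no assertion about systems with finitely many particles per site, such as those simulated in \cite{SFSS09}, and a rigorous description of the crossover between the two regimes would be of interest.

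\end{document}
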